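\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\AA{{\cal A}}\def\CC{{\cal C}}\def\KK{{\cal K}}\def\QQ{{\cal Q}}
\def\E{{\sf E}}\def\Pr{{\sf P}}\def\R{{\mathbb R}}
\def\hom{{\rm hom}}\def\rk{{\rm rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Graph parameters of finite connection rank:\\ a proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Lov\'asz and Szegedy proved that a multiplicative, weakly reflection
positive multigraph parameter whose second connection matrix has finite
rank counts homomorphisms into a randomly weighted graph, and that the
rank of its $n$-th connection matrix is then exponential in $n$ or in
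$n^2$. Their proof passes through moment problems, graph limits and
compact operators. We give a short, self-contained proof by linear
algebra. Its main step shows that identifying two nodes at distance at
least three has the same effect as joining them by a fixed quantum graph.
\end{abstract}

\section{Introduction}

To see how much information a graph parameter $f$ carries across a cut
of $n$ nodes, one can glue pairs of graphs along these nodes and record
the values of $f$ in a matrix. This is the {\it connection matrix}
$M(f,n)$. Freedman, Lov\'asz and Schrijver \cite{FLS} showed that
homomorphism functions can be recognized from these matrices.

\begin{theorem}\label{THM:FLS}
A multiplicative graph parameter $f$ with $f(K_1)\ne0$ equals
$\hom(.,H)$ for a weighted graph $H$ with at most $q$ nodes if and only
if every $M(f,n)$ is positive semidefinite and has rank at most $q^n$.
\end{theorem}

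\subsection{Finite rank and random edgeweights}

The exponential bound in this theorem cannot be relaxed to finiteness.
Let $\tilde F$ be the simple graph underlying a multigraph $F$. The
connection matrices of $2^{-|E(\tilde F)|}$ are positive semidefinite,
but they have rank $2^{\binom n2}$ \cite{FLS}. This parameter does count
homomorphisms in a wider sense: the target is a single node, with a loop
whose weight is $0$ or $1$ according to a fair coin.

The main theorem of Lov\'asz and Szegedy in \cite{LSzM} says that random
edgeweights account for all such examples. If $f$ is multiplicative and
weakly reflection positive, and the single matrix $M(f,2)$ has finite
rank, then $f$ counts homomorphisms into a finite graph with random
edgeweights. Moreover, $\rk(M(f,n))$ is exponential in $n$ if these
weights are constants, and exponential in $n^2$ otherwise. The precise
statement is Theorem \ref{THM:MAIN} below.

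\subsection{Earlier work and the present proof}

The proof in \cite{LSzM} is the only earlier one we know. It solves a
multivariate moment problem using \cite{BM}, and shows by a second moment
argument that the resulting random weighted graphs converge. It then takes
their limit using \cite{LSzD}, which rests on the weak regularity lemma
and martingale convergence. The spectral theory of compact operators shows
that the limit is a stepfunction. The exponential case of the growth
statement uses the rank formula of \cite{L}.

We need none of these results, nor Theorem \ref{THM:FLS}. We stay in the
algebra of partially labeled graphs, and our tools are the
Cauchy--Schwarz inequality and the diagonalization of symmetric matrices.

Several ingredients are borrowed. The algebra, its idempotents, and the
idea of reading off the target graph from one extremal idempotent come
from \cite{FLS}. From \cite{LSzC} we take concatenation, the use of a
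linear dependence among concatenation powers, and the notions of a
{\it contractor} (a quantum graph that simulates the identification of
two nonadjacent nodes) and a {\it connector} (one that simulates an edge).
The counting in Section \ref{SEC:GROWTH} is a shortened form of that in
\cite{LSzM}.

It was observed in \cite{LSzC} that $2^{-|E(\tilde F)|}$ has no
contractor, so we cannot expect one under our hypotheses. The obstruction
is that identifying two nodes with a common neighbor creates new parallel
edges. The new point here is that there is no other obstruction: a
contractor for nodes {\it at distance at least three} always exists
(Proposition \ref{PROP:CONTR}). Its support behaves like an equivalence
relation with boundedly many classes, and these classes are the nodes of
the target graph.

\section{Preliminaries}

\subsection{Graphs, weights and connection matrices}\label{SEC:DEF}

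Graphs are finite and may have parallel edges, but no loops. We write
$F_{ij}$ for the number of edges between $i$ and $j$ in $F$, and
$[n]=\{1,\dots,n\}$. A {\it graph parameter} is a real valued isomorphism
invariant $f$. It is {\it multiplicative} if its value on a disjoint union
is the product of its values on the two parts.

A {\it randomly weighted graph} $H$ has a finite node set, nodeweights
$\alpha_a>0$, and for any two nodes $a,b$ (possibly equal) a real random
variable $B_{ab}=B_{ba}$ with finitely many values. (Nodes of weight $0$,
which \cite{LSzM} permits, can be deleted.) We put
\[
\hom(F,H)=\sum_{\varphi:\,V(F)\to V(H)}\ \prod_{i}\alpha_{\varphi(i)}
\prod_{\{i,j\}}\E\bigl(B_{\varphi(i)\varphi(j)}^{F_{ij}}\bigr),
\]
where $\{i,j\}$ runs over the pairs of distinct nodes of $F$, and $0^0=1$.
Let $S_{ab}$ be the set of values that $B_{ab}$ takes with positive
probability. If all $|S_{ab}|=1$, then $H$ is a {\it weighted graph};
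otherwise it is {\it proper}.

In a {\it partially labeled graph}, some nodes carry distinct positive
integers as labels. It is {\it $n$-labeled} if the set of labels is $[n]$.
The product $FG$ arises from the disjoint union by identifying equally
labeled nodes; all edges are kept. The matrix $M(f,n)$ is indexed by the
$n$-labeled graphs and has entries $f(FG)$. We call $f$ {\it reflection
positive} if all these matrices are positive semidefinite, and {\it weakly
reflection positive} if this holds for their submatrices indexed by graphs
with no unlabeled nodes.

Let $f$ be multiplicative and weakly reflection positive. Then
$f(K_1)\ge0$, since it is a diagonal entry. Suppose that $f(K_1)=0$ and
$n\ge1$. The edgeless graph on $[n]$ has diagonal entry $0$, so its row in
the semidefinite submatrix vanishes. Thus $f$ is zero on every graph with
at least one node, and $M(f,n)=0$. We exclude this trivial case, as the
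growth statement in \cite{LSzM} tacitly does.

If $f(K_1)>0$, we may divide $f(F)$ by $f(K_1)^{|V(F)|}$. This scales the
rows and columns of each $M(f,n)$ symmetrically by positive numbers, and
corresponds to scaling the nodeweights of a target graph. So
{\it until the end of Section \ref{SEC:REP}, we assume that $f$ is
multiplicative and weakly reflection positive, and that $f(K_1)=1$.}

\subsection{The algebra of partially labeled graphs}

Isolated nodes do not affect $f$, so we disregard them. A label that does
not occur in a graph is thought of as sitting on an isolated node. The
real linear combinations of partially labeled graphs, called {\it quantum
graphs}, then form a commutative algebra $\QQ$, whose unit $1$ is the
empty graph. We extend $f$ linearly to $\QQ$, ignoring labels.

For a label $x$, let $\int p\,dx$ denote the result of erasing this label
in $p\in\QQ$. This is only notation; no measure is involved. Clearly
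\[
f(pr)=f\Bigl(r\int p\,dx\Bigr)\quad\text{if $x$ does not occur in $r$},
\]
and $f(pr)=f(p)f(r)$ if no label occurs in both $p$ and $r$.

If $x$ and $y$ are nonadjacent in every graph of $p$, then $p_{y\to x}$ is
obtained by identifying these two nodes and keeping the label $x$. This
operation preserves sums and products. When $x$ does not occur in $p$, it
just renames $y$.

The next fact is known (see \cite{LSzR} for simple graphs, and also
\cite{NT}). We prove it by a standard averaging argument.

\begin{lemma}\label{LEM:POS}
For every $p\in\QQ$ we have $f(p^2)\ge0$.
\end{lemma}

\begin{proof}
Put new labels on all unlabeled nodes of the graphs in $p$. Do this $N$
times, with disjoint sets of new labels, to get $p_1,\dots,p_N$. Then
$f(p_ip_j)=f(p^2)$ for $i\ne j$, while $f(p_i^2)=C$ is independent of $i$
and $N$. Weak reflection positivity gives
\[
0\le f\bigl((p_1+\dots+p_N)^2\bigr)=NC+N(N-1)f(p^2).
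\]
Divide by $N^2$ and let $N\to\infty$.
\end{proof}

Write $p\equiv r$ if $f((p-r)^2)=0$. By Cauchy--Schwarz, $p\equiv0$ if and
only if $f(pr)=0$ for all $r\in\QQ$. Hence $\equiv$ is compatible with
sums, with products, and with renaming labels. It is also compatible with
erasing a label, since $f(r\int p\,dx)=f(p\int r\,dx)$. It need not be
compatible with identifying nodes, so we perform identifications only in
$\QQ$ itself.

The quotient $\AA=\QQ/{\equiv}$ is a commutative algebra with the positive
definite inner product $\langle p,r\rangle=f(pr)$. We use the same letter
for a quantum graph and its class. An idempotent $e\in\AA$ satisfies
$f(e)=\langle e,e\rangle\ge0$, with equality only for $e=0$. Products of
idempotents are idempotents.

\begin{lemma}[\cite{FLS}]\label{LEM:IDEM}
Every finite dimensional subalgebra $\CC\subseteq\AA$ containing $1$ has a
basis of idempotents whose sum is $1$ and whose pairwise products are $0$.
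\end{lemma}

\begin{proof}
The elements of $\CC$ act faithfully on $\CC$ by multiplication, as
commuting self-adjoint operators. Diagonalize them simultaneously. This
embeds $\CC$ in the algebra of diagonal matrices of order $\dim\CC$, and
the embedding is onto by dimension.
\end{proof}

We call these the {\it basic idempotents} of $\CC$.

\subsection{Two-labeled graphs as operators}

Let $\QQ_2$ consist of the quantum graphs with no labels other than $1$
and $2$, and let $z\in\QQ_2$ be the single edge joining $1$ and $2$. The
image $\AA_2$ of $\QQ_2$ in $\AA$ has dimension $d=\rk(M(f,2))$.
{\it Until the end of Section \ref{SEC:REP} we assume that $d$ is finite.}
Let $\pi_1,\dots,\pi_d\in\QQ_2$ represent the basic idempotents of
$\AA_2$.

For $g\in\QQ_2$, let $g(x,y)$ be its copy with labels $x,y$ in place of
$1,2$. Define the transpose and the concatenation by
\[
g^*(x,y)=g(y,x),\qquad (g\circ h)(x,y)=\int g(x,w)h(w,y)\,dw.
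\]
Ordinary powers $g^m$ always refer to the product of $\QQ$.

We say that $p\in\QQ$ {\it separates} $x$ and $y$ if these nodes are at
distance at least $3$ (possibly infinite) in every graph of $p$. We call
$g\in\QQ_2$ {\it long} if it separates $1$ and $2$. The long elements form
a subalgebra of $\QQ_2$, and for long $g$ we put
$g(x,x)=g(x,y)_{y\to x}$. Under concatenation, the distances between the
labeled nodes add up.

Fix a label $x$. Each $g\in\QQ_2$ defines a linear operator on $\AA$ by
\[
L_g\,p=\int g(x,y)\,p_{x\to y}\,dy\qquad(\text{$y$ a new label}).
\]
This operator depends linearly on the class of $g$ in $\AA_2$, and
$L_gL_h=L_{g\circ h}$. Interchanging $x$ and $y$ shows that
\[
\langle L_g\,p,r\rangle=f\bigl(g(x,y)\,p_{x\to y}\,r\bigr)
=\langle p,L_{g^*}r\rangle.
\]

\begin{lemma}\label{LEM:UNIT}
There is a long $u=u^*\in\QQ_2$ such that $L_gL_u=L_g$ for all
$g\in\QQ_2$.
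\end{lemma}

\begin{proof}
Let $s=\sum_i\pi_i^*\circ\pi_i$ and $t=s\circ s$. Then $s=s^*$, and
$t=t^*$ is long. The operators $L_t,L_t^2,\dots$ lie in the finite
dimensional space $\{L_g:g\in\QQ_2\}$, so there is a relation
$L_t^k=\sum_{j\ge1}c_jL_t^{k+j}$ with $k\ge1$. Put
$u=c_1t+c_2\,t\circ t+\cdots$. This element is long and symmetric.

For any $p\in\AA$, the element $v=p-L_up$ satisfies $L_s^{2k}v=0$. As
$L_s$ is self-adjoint, it follows that $L_sv=0$. Hence
$\sum_i\|L_{\pi_i}v\|^2=\langle v,L_sv\rangle=0$, and so $L_gv=0$ for
every $g\in\QQ_2$.
\end{proof}

\section{Results and proofs}

\subsection{Contracting distant nodes}

The element $u$ of Lemma \ref{LEM:UNIT} is the contractor promised in the
introduction.

\begin{prop}\label{PROP:CONTR}
If $p\in\QQ$ separates $x$ and $y$, then
$f\bigl(u(x,y)\,p\bigr)=f(p_{y\to x})$.
\end{prop}

\begin{proof}
We may assume that $p$ is a single graph. We may also label all its nodes,
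since this changes neither side. Let $U$ and $T$ be the sets of neighbors
of $x$ and $y$, respectively. They are disjoint and contain neither $x$
nor $y$. Write
\[
p=P(y,T)\,Q(x,U)\,C,
\]
where $P$ consists of the edges at $y$, $Q$ of the edges at $x$, and $C$
of the remaining edges. Put $v=P(x,T)-L_uP(x,T)$ and
$R=\int v\,Q(x,U)\,dx$. Then
\[
f(p_{y\to x})-f\bigl(u(x,y)\,p\bigr)=f\bigl(v\,Q(x,U)\,C\bigr)=f(RC),
\]
so it suffices to show that $R\equiv0$.

Define $k\in\QQ_2$ by $k(x,y)=\int Q(x,U)Q(y,U)\,dU$, erasing all labels
in $U$. None of these labels occurs in $v$, and therefore
\[
f(R^2)=f\bigl(v\,Q(x,U)\,v_{x\to y}\,Q(y,U)\bigr)
=f\bigl(v\,k(x,y)\,v_{x\to y}\bigr)=\langle v,L_kv\rangle.
\]
This is $0$, because $L_kv=0$ by Lemma \ref{LEM:UNIT}.
\end{proof}

We draw two consequences. The first replaces a bundle of parallel edges by
the long quantum graph $g_m=u\circ z^m$ $(m\ge0)$.

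\begin{lemma}\label{LEM:CONN}
If $x$ and $y$ are nonadjacent in every graph of $p$, then
\[
f\bigl(z(x,y)^m\,p\bigr)=f\bigl(g_m(x,y)\,p\bigr).
\]
\end{lemma}

\begin{proof}
For a new label $w$, the quantum graph $z(w,y)^m\,p$ separates $x$ and
$w$. Apply Proposition \ref{PROP:CONTR} to this pair of labels.
\end{proof}

The second provides an idempotent $\tau(x,y)$, which can be read as the
event that $x$ and $y$ have the same type. Part (a) below says that nodes
of the same type are interchangeable, and part (b) says that no type is
rare.

\begin{lemma}\label{LEM:TWIN}
There are a long $\tau=\tau^*\in\QQ_2$ with $\tau^2\equiv\tau$ and a
positive integer $N$ with the following properties.

\smallskip

{\rm(a)} For every long $g$ and every label $w\ne y$, including $w=x$,
\[
\tau(x,y)\,g(y,w)\equiv\tau(x,y)\,g(x,w).
\]
The same holds with the two arguments of $g$ interchanged.

\smallskip

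{\rm(b)} If $e^2\equiv e$ and $y$ does not occur in $e$, then
$f\bigl(e\,\tau(x,y)\bigr)\ge f(e)/N$.
\end{lemma}

\begin{proof}
Write $u\equiv\sum_i\lambda_i\pi_i$, and take a positive integer
$N\ge\max_i\lambda_i$. Let $h$ be a polynomial with $h(0)=0$ and
$h(\lambda_i)=1$ whenever $\lambda_i\ne0$. Then $\tau=h(u)$ is long and
symmetric, it is a multiple of $u$, and
$\tau\equiv\sum_{\lambda_i\ne0}\pi_i$.

(a) Let $\delta=g(y,w)-g(x,w)$, so that $\delta_{y\to x}=0$. Each graph of
$u(x,y)\delta^2$ is a product of graphs in which distinct labeled nodes
are at distance at least $3$. So $u(x,y)\delta^2$ separates $x$ and $y$,
and Proposition \ref{PROP:CONTR} gives
\[
f\bigl((u(x,y)\delta)^2\bigr)=f\bigl((u(x,y)\delta^2)_{y\to x}\bigr)=0.
\]
Thus $u(x,y)\delta\equiv0$, and hence $\tau(x,y)\delta\equiv0$. For the
other order of the arguments, apply this to $g^*$.

(b) Since $y$ is isolated in $e$, Proposition \ref{PROP:CONTR} applies to
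$e$. The products $e\,\pi_i(x,y)$ are idempotents, so
\[
f(e)=f\bigl(e\,u(x,y)\bigr)=\sum_i\lambda_if\bigl(e\,\pi_i(x,y)\bigr)
\le Nf\bigl(e\,\tau(x,y)\bigr).\qedhere
\]
\end{proof}

\subsection{Representation by a randomly weighted graph}\label{SEC:REP}

\begin{theorem}[\cite{LSzM}]\label{THM:REP}
Let $f$ be a multiplicative, weakly reflection positive graph parameter
with $f(K_1)\ne0$ and $\rk(M(f,2))<\infty$. Then $f=\hom(.,H)$ for some
randomly weighted graph $H$.
\end{theorem}

\begin{proof}
As explained in Section \ref{SEC:DEF}, we may assume that $f(K_1)=1$.

\medskip\noindent{\it The nodes.}
We look for a largest set of nodes of different types. Consider the
idempotents
\[
\omega_n=\prod_{1\le a<b\le n}\bigl(1-\tau(a,b)\bigr),\qquad\omega_1=1.
\]
Let $x>n$, and let $a,b\in[n]$ be distinct. Lemma \ref{LEM:TWIN}(a) gives
$\tau(a,x)\tau(b,x)\equiv\tau(a,x)\tau(b,a)$, and so
$\omega_n\tau(a,x)\tau(b,x)\equiv0$. Expanding the product, we get
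\begin{equation}\label{EQ:NEXT}
\omega_n\prod_{a=1}^n\bigl(1-\tau(a,x)\bigr)
\equiv\omega_n-\sum_{a=1}^n\omega_n\tau(a,x).
\end{equation}
The left side is a copy of $\omega_{n+1}$. By Lemma \ref{LEM:TWIN}(b),
\[
0\le f(\omega_{n+1})\le\Bigl(1-\frac nN\Bigr)f(\omega_n),
\]
so $\omega_{N+1}\equiv0$. Choose $q\ge1$ with $\omega_q\not\equiv0$ and
$\omega_{q+1}\equiv0$. The node set of $H$ will be $[q]$.

\medskip\noindent{\it The weights.}
Let $\CC\subseteq\AA$ be the subalgebra generated by the graphs that have
at most two labels, all from $[q]$. It is generated by finitely many
commuting subalgebras of dimension at most $d$, so it is finite
dimensional. The nonzero idempotent $\omega_q\in\CC$ is a sum of basic
idempotents of $\CC$. Let $\omega$ be one of them, represented by a
quantum graph with labels in $[q]$. Then $f(\omega)>0$, and
\eqref{EQ:NEXT} with $n=q$ gives
\begin{equation}\label{EQ:COVER}
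\omega\sum_{a=1}^q\tau(a,x)\equiv\omega\qquad(x>q).
\end{equation}
For every $c\in\CC$ there is a real number $\chi(c)$ with
$\omega c\equiv\chi(c)\,\omega$. For $a,b\in[q]$ (possibly equal) and
$m\ge0$, define
\[
\alpha_a=\chi\Bigl(\int\tau(a,x)\,dx\Bigr),\qquad
\beta_{ab}(m)=\chi\bigl(g_m(a,b)\bigr).
\]
We have $\alpha_af(\omega)=f(\omega\,\tau(a,x))>0$ by Lemma
\ref{LEM:TWIN}(b), so $\alpha_a>0$.

\medskip\noindent{\it The value on a graph.}
Let $F$ be a graph on $[n]$. Give its nodes labels $x_1,\dots,x_n>q$, so
that $F=\prod_{i<j}z(x_i,x_j)^{F_{ij}}$. For $\varphi:[n]\to[q]$, consider
the idempotent
\[
e_\varphi=\omega\prod_{i=1}^n\tau(\varphi(i),x_i).
\]
Erasing the labels $x_i$ shows that
$f(e_\varphi)=f(\omega)\prod_i\alpha_{\varphi(i)}>0$. Furthermore,
\begin{align}
f(e_\varphi F)
&=f\Bigl(e_\varphi\prod_{i<j}g_{F_{ij}}(x_i,x_j)\Bigr)
=f\Bigl(e_\varphi\prod_{i<j}g_{F_{ij}}(\varphi(i),\varphi(j))\Bigr)
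\nonumber\\
&=f(e_\varphi)\prod_{i<j}\beta_{\varphi(i)\varphi(j)}(F_{ij}).
\label{EQ:EVAL}
\end{align}
The first equality is Lemma \ref{LEM:CONN}, applied to one pair $i<j$ at a
time; no other factor contains an edge between $x_i$ and $x_j$. The second
is Lemma \ref{LEM:TWIN}(a), applied to each argument of each
$g_{F_{ij}}$. The third is the definition of $\beta$.

By \eqref{EQ:COVER} we have $\sum_\varphi e_\varphi\equiv\omega$. Also
$f(\omega F)=f(\omega)f(F)$, since $\omega$ and $F$ share no label.
Summing \eqref{EQ:EVAL} over $\varphi$ and dividing by $f(\omega)$, we get
\begin{equation}\label{EQ:HOM}
f(F)=\sum_{\varphi:\,[n]\to[q]}\ \prod_i\alpha_{\varphi(i)}
\prod_{i<j}\beta_{\varphi(i)\varphi(j)}(F_{ij}).
\end{equation}

\medskip\noindent{\it The edge distributions.}
Write $z\equiv\sum_k\zeta_k\pi_k$, and let
$e=\omega\,\tau(a,x)\tau(b,y)$ with distinct labels $x,y>q$. The case
$n=2$ of \eqref{EQ:EVAL} reads
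\[
\beta_{ab}(m)=\frac{f\bigl(e\,z(x,y)^m\bigr)}{f(e)}
=\sum_{k=1}^d\frac{f\bigl(e\,\pi_k(x,y)\bigr)}{f(e)}\,\zeta_k^m.
\]
Interchanging $x$ and $y$ in the middle expression shows that
$\beta_{ab}=\beta_{ba}$. The coefficients on the right are nonnegative and
add up to $1$. Hence $\beta_{ab}(m)=\E(B_{ab}^m)$ for all $m\ge0$, where
$B_{ab}=B_{ba}$ is a random variable with values in
$\{\zeta_1,\dots,\zeta_d\}$. Now \eqref{EQ:HOM} says that $f=\hom(.,H)$.
\end{proof}

\subsection{How fast the ranks grow}\label{SEC:GROWTH}

Two nodes of a weighted graph are {\it twins} if their rows in the matrix
of edgeweights coincide. Merging twins and adding their nodeweights does
not change $\hom(.,H)$. For a randomly weighted graph $H$, let
\[
A(H)=\max\Bigl\{\frac12\sum_{a,b}\xi_a\xi_b\log_2|S_{ab}|:\
\xi_a\ge0,\ \sum_a\xi_a=1\Bigr\}.
\]
We can now prove the main theorem of \cite{LSzM}.

\begin{theorem}\label{THM:MAIN}
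Let $f$ be a multiplicative, weakly reflection positive graph parameter
with $f(K_1)\ne0$. Then exactly one of the following holds.

\smallskip

{\rm(1)} Every matrix $M(f,n)$ with $n\ge2$ has infinite rank.

\smallskip

{\rm(2)} $f=\hom(.,H)$ for a weighted graph $H$, and
$\rk(M(f,n))^{1/n}$ converges to a number $c\ge1$. If $H$ has no twins,
then $c=|V(H)|$.

\smallskip

{\rm(3)} $f=\hom(.,H)$ for a proper randomly weighted graph $H$, and
$\rk(M(f,n))^{1/n^2}$ converges to $c=2^{A(H)}>1$.
\end{theorem}

Both growth rates come from one estimate. For $\varphi:[n]\to V(H)$, let
\[
Z_\varphi=\prod_{1\le i<j\le n}S_{\varphi(i)\varphi(j)}
\subseteq\R^{\binom n2}.
\]

\begin{lemma}\label{LEM:RANK}
If $f=\hom(.,H)$ for a randomly weighted graph $H$, then $M(f,n)$ is
positive semidefinite, and
\[
\Bigl|\bigcup_\varphi Z_\varphi\Bigr|\le\rk(M(f,n))
\le\sum_\varphi|Z_\varphi|.
\]
\end{lemma}

\begin{proof}
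For an $n$-labeled graph $F$ and a point $\lambda\in Z_\varphi$, put
\[
v_{\varphi,\lambda}(F)=\prod_{1\le i<j\le n}\lambda_{ij}^{F_{ij}}\cdot
\sum_\psi\ \prod_{i\notin[n]}\alpha_{\psi(i)}
\prod_{\{i,j\}\not\subseteq[n]}
\E\bigl(B_{\psi(i)\psi(j)}^{F_{ij}}\bigr),
\]
where $\psi$ runs over the extensions of $\varphi$ to $V(F)$. In the
definition of $\hom(FG,H)$, write out the expectations that belong to
pairs of labeled nodes. This gives
\[
f(FG)=\sum_\varphi\sum_{\lambda\in Z_\varphi}
w_{\varphi,\lambda}\,v_{\varphi,\lambda}(F)\,v_{\varphi,\lambda}(G),
\]
where
$w_{\varphi,\lambda}=\prod_i\alpha_{\varphi(i)}
\prod_{i<j}\Pr(B_{\varphi(i)\varphi(j)}=\lambda_{ij})>0$.
So $M(f,n)$ is positive semidefinite, and its rank is the dimension of the
span of the vectors $v_{\varphi,\lambda}$. This proves the upper bound.

On graphs without unlabeled nodes, $v_{\varphi,\lambda}$ lists the values
of all monomials at $\lambda$. Evaluations of polynomials at distinct
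points are linearly independent, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
The three cases clearly exclude each other. Suppose that
$\rk(M(f,n))<\infty$ for some $n\ge2$. Adding $n-2$ isolated labeled nodes
exhibits $f(K_1)^{n-2}M(f,2)$ as a submatrix of $M(f,n)$. So $M(f,2)$ has
finite rank, and Theorem \ref{THM:REP} gives $f=\hom(.,H)$ for a randomly
weighted graph $H$, say on $[q]$.

Suppose first that $H$ is a weighted graph. We may assume that it has no
twins. Each $Z_\varphi$ is a single point. For $n\ge q$, consider the
$q^{n-q}$ maps $\varphi$ that are the identity on $[q]$. They give
distinct points, because for $j>q$ the coordinates
$\lambda_{1j},\dots,\lambda_{qj}$ form the row of edgeweights of
$\varphi(j)$, which determines $\varphi(j)$. By Lemma \ref{LEM:RANK},
\[
q^{n-q}\le\rk(M(f,n))\le q^n,
\]
and (2) follows.

Now suppose that $H$ is proper. Then $A(H)>0$, as the uniform vector $\xi$
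shows. By Lemma \ref{LEM:RANK},
\[
\max_\varphi|Z_\varphi|\le\rk(M(f,n))\le q^n\max_\varphi|Z_\varphi|.
\]
With $\xi_a=|\varphi^{-1}(a)|/n$ we have, uniformly in $\varphi$,
\[
\log_2|Z_\varphi|=\frac{n^2}2\sum_{a,b}\xi_a\xi_b\log_2|S_{ab}|+O(n).
\]
Every probability vector on $[q]$ is within $1/n$, in each coordinate, of
a vector $\xi$ of this form. Hence
$\log_2\rk(M(f,n))=A(H)n^2+O(n)$, and (3) follows.
\end{proof}

\begin{remark}
Lemma \ref{LEM:RANK} also gives the converse of Theorem \ref{THM:REP},
with reflection positivity in place of its weak form. Together with
Theorem \ref{THM:MAIN} it yields Theorem \ref{THM:FLS}, since the bound
$\rk(M(f,n))\le q^n$ forces case (2) with $c\le q$.
\end{remark}

\begin{remark}
Only a part of $M(f,2)$ is needed in Theorem \ref{THM:REP}. Let $\KK$ be
the span of the series-parallel graphs, that is, the smallest subspace of
$\QQ_2$ that contains $1$ and $z$ and is closed under product and
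concatenation. It is closed under transposition too. It suffices to assume
that the image of $\KK$ in $\AA$ is finite dimensional.

Indeed, replace $\QQ_2$ by $\KK$ throughout, and let $\CC$ be generated by
the elements $g(a,b)$ and $\int g(a,x)\,dx$ with $g\in\KK$ and distinct
$a,b\in[q]$. (For $q=1$, take only the elements $\int g(1,x)\,dx$.) The
graph $k$ in Proposition \ref{PROP:CONTR} is a product of graphs
$z^m\circ z^m$, so it lies in $\KK$, as do $u$, $\tau$ and $g_m$. Finally,
$g_m(a,a)\equiv\int u(a,x)g_m(a,x)\,dx\in\CC$ by the same proposition. The
analytic proof in \cite{LSzM} needs still fewer series-parallel graphs,
namely paths and graphs $K_{2,a}$ with all edges of equal multiplicity.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BM}
C.~Berg and P.~H.~Maserick: Exponentially bounded positive definite
functions, {\it Illinois J. Math.} {\bf 28} (1984), 162--179.

\bibitem{FLS}
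M.~Freedman, L.~Lov\'asz and A.~Schrijver: Reflection positivity, rank
connectivity, and homomorphism of graphs, {\it J. Amer. Math. Soc.}
{\bf 20} (2007), 37--51.

\bibitem{L}
L.~Lov\'asz: The rank of connection matrices and the dimension of graph
algebras, {\it European J. Combin.} {\bf 27} (2006), 962--970.

\bibitem{LSzC}
L.~Lov\'asz and B.~Szegedy: Contractors and connectors of graph algebras,
arXiv:math/0505162.

\bibitem{LSzR}
L.~Lov\'asz and B.~Szegedy: Random graphons and a weak Positivstellensatz
for graphs, arXiv:0902.1327.

\bibitem{LSzD}
L.~Lov\'asz and B.~Szegedy: Limits of compact decorated graphs,
arXiv:1010.5155.

\bibitem{LSzM}
L.~Lov\'asz and B.~Szegedy: The graph theoretic moment problem,
arXiv:1010.5159.

\bibitem{NT}
T.~Netzer and A.~Thom: Positivstellens\"atze for quantum multigraphs,
arXiv:1310.6903.

\end{thebibliography}

\end{document}
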